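\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\An}{\mathfrak{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\vev}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Boundary operator and gluing for $BF$-like theories]{The boundary operator and the gluing formula for $BF$-like theories in dimension at least three}
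\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute to all orders the boundary operator in the perturbative BV-BFV quantization of $BF$-like theories in dimension $d\ge3$. It is the canonical quantization of the boundary action plus one term containing the Euler form of the boundary. We determine the bulk anomaly exactly, drop the unimodularity assumption except on closed manifolds with nonzero Euler characteristic, and prove the gluing formula for independently chosen gauge fixings. A conjecture of Cattaneo, Mnev and Reshetikhin on dual polarizations is shown to be true for $d\ge3$ and false for $d=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to evaluate the boundary operator of Cattaneo, Mnev and Reshetikhin \cite{CMR}, and to prove their gluing axiom for arbitrary gauge fixings.

\begin{Rem}
All manifolds are compact and oriented. They carry a fixed Riemannian metric, which is a product near the boundary and near any hypersurface along which we cut. We put $n=d-1$ and write $\hbar$ for the $-\mathrm{i}\hbar$ of \cite{CMR}. We omit the torsion prefactors of states, which are constants whose gluing is treated in \cite[\S3.6]{CMR}.
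\end{Rem}

\subsection{States and boundary operators}
A $BF$-like theory is abelian $BF$ theory perturbed by an interaction $\Theta$ without derivatives. Let $M$ be a $d$-manifold whose boundary $\de_1M\sqcup\de_2M$ carries opposite polarizations on its two parts. In \cite{CMR} a state $\psi_M$ is defined by configuration space integrals. The main theorem there provides an operator $\Omega$ with $\Omega^2=0$ for which the modified quantum master equation (mQME) $(\hbar^2\Delta+\Omega)\psi_M=0$ holds. It also states that a change of gauge changes $\psi_M$ by a coboundary, and that states glue. The mQME was extended to nonlinear targets in \cite{CMW}.

Three points were left open. First, both papers assume that the interaction is unimodular and that the hidden faces in the bulk are under control.

Second, $\Omega$ is an infinite sum of unevaluated integrals. It is asked in \cite[\S4.5]{CMR} whether certain characteristic forms $\gamma_j$ in nonabelian $BF$ theory vanish, and \cite[\S4.7]{CMR} allows for a deformation of the Lie algebra in split Chern--Simons theory. In \cite[\S4.2]{CMR} it is conjectured that the principal parts of $\Omega$ in the two polarizations are Fourier transforms of each other.

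Third, the gluing formula identifies the glued state with the state of $M$ for one special propagator, built from those of the pieces. This propagator is in general not smooth across the cut, so the argument for gauge independence does not compare it with the smooth ones.

\subsection{Loop corrections in topological theories}
In flat space, loop corrections to anomalies vanish when there are two topological directions. This extends a lemma of Kontsevich \cite{K}. It was formulated by Gaiotto, Kulp and Wu \cite{GKW}, also for defects and boundaries, and the underlying identity for Gaussian graph integrals was proved by Balduf and Gaiotto \cite{BG} and by Wang and Williams \cite{WW}; see also \cite{BH}. The absence of loop corrections on a flat boundary is therefore not new. From these works we take the use of Schwinger parameters, and from \cite{GKW} the view of an anomaly as a vector field on a space of couplings.

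Curvature was treated by Khoroshkin and Willwacher \cite{KW}, who computed the equivariant bulk integrals up to gauge equivalence in the graph complex. The half-space integrals enter the models of configuration spaces in \cite{CILW}. Here we need the curved integrals themselves, at the boundary and along a cut. We obtain them from a curved version of the Gaussian identity, Proposition~\ref{p:gauss}.

\subsection{Main results}
The notation is explained in Section~\ref{s:setup}. In brief, $f$ is the generating function of the boundary fields and their composites, $L$ is the Lagrangian in the target that gives the boundary condition, $\Theta^f=\exp(\{f,\cdot\})\Theta$, and $e$ is the Euler form.

\begin{Thm*}
Let $d\ge3$, let $\Theta$ be any perturbation, and put
\begin{equation}\label{e:A}
\An(\Theta)=\dd\Theta+\tfrac12(-1)^d\{\Theta,\Theta\}+\hbar\,e(M)\dv\Theta .
\end{equation}
\begin{enumerate}
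\item To all orders, $\Omega$ is $\hbar$ times the vector field
\begin{equation}\label{e:Q}
Q(f)=\dd f+\Big(\Theta^f\mp\tfrac\hbar2\,e(\de M)\dv\Theta^f\Big)\Big|_L ,
\end{equation}
with the upper sign on $\de_1M$ and the lower sign on $\de_2M$. In every gauge,
\[
(\hbar^2\Delta+\Omega)\psi_M=(-1)^{d-1}\vev{\int_M\An(\Theta)} .
\]
\item The principal parts of $\Omega$ in the two polarizations are Fourier transforms of each other.
\end{enumerate}
If $\An(\Theta)=0$, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item $\Omega^2=0$ and the mQME holds.
\item The states in any two gauges are equivalent. In particular they differ by a coboundary.
\item If $M=M_1\cup_\Sigma M_2$, then $P_*(\psi_{M_1}*_\Sigma\psi_{M_2})$ is equivalent to $\psi_M$ for arbitrary, unrelated gauges on $M_1$, $M_2$ and $M$.
\end{enumerate}
For $d=2$, statement (2), and hence formula \eqref{e:Q}, fails for a unimodular Poisson sigma model.
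\end{Thm*}

There is no hypothesis on hidden faces. On a connected $M$, every AKSZ interaction \cite{AKSZ} can be completed to a solution of $\An(\Theta)=0$ by an explicit one-loop term, unless $M$ is closed with $\chi(M)\neq0$. In that case a completion exists exactly when the modular class vanishes (Proposition~\ref{p:unimod}). The theorem also shows that all $\gamma_j$ vanish and that the Chern--Simons Lie algebra is not deformed.

\subsection{Summary}
Section~\ref{s:setup} fixes the Feynman rules. Section~\ref{s:mqme} proves (1) and (3), and Section~\ref{s:gluing} proves (4) and (5). Section~\ref{s:examples} discusses examples and proves (2) and its failure for $d=2$. The Gaussian identity is proved in Appendix~\ref{a:gauss}, and the weights needed for $d=2$ are computed in Appendix~\ref{a:plane}.

\subsection{Final comments}
We do not study changes of the metric, which for $d=3$ produce the framing anomaly \cite{AS}. We also do not know whether the strong gluing statement (5) holds for $d=2$. From \cite{CMR} we use two results about the free theory: the construction of propagators, and the Mayer--Vietoris description of residual fields.

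\section{$BF$-like theories}\label{s:setup}

\subsection{Fields and interactions}
The target is a finite-dimensional graded vector space with coordinates $x^i,p_i$, where $|x^i|+|p_i|=n$. These correspond to the superfields $\mathsf A^i,\mathsf B_i$ of \cite{CMR}. Signs follow the Koszul rule for the total degree. Fiber integration acts from the left, with degree $-\dim F$, so that
\begin{equation}\label{e:stokes}
\dd\int_F=(-1)^{\dim F}\Big(\int_F\dd-\int_{\de F}\Big).
\end{equation}
On a tensor product of functions on the target, let
\[
D_{ab}=\sum_i\frac{\de}{\de x^i_a}\frac{\de}{\de p_{i,b}},
\]
where $a,b$ label the factors. We multiply the factors after differentiating. The divergence and the Poisson bracket are
\[
\dv F=D_{11}F,\qquad \{F,G\}=\big(D_{12}+(-1)^dD_{21}\big)(F\otimes G).
\]
Thus $\{F,G\}=(-1)^{d+|F||G|}\{G,F\}$.

A \emph{perturbation} $\Theta$ is a differential form on $M$ with values in formal functions on the target, of total degree $d$. It may depend formally on $\hbar$ and on a coupling constant. Give $\hbar$ weight $2$, and give $x$, $p$, the coupling constant and the residual fields weight $1$. We take $\Theta$ to be small, meaning of weight at least $3$. For a given number of boundary vertices, finitely many Feynman graphs then contribute in each weight. The unimodular case is $\dv\Theta=0$.

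\subsection{Configuration spaces}
A \emph{wall} is a component of $\de M$, or of a hypersurface along which $M$ is cut. Near a wall, $\bar z$ is the mirror image of $z$. Configuration spaces of bulk points and wall points are compactified as usual \cite{AS,K,CILW}: one blows up, in order of increasing dimension, the loci where points meet on a wall or meet each other. The result is a compact manifold with corners. On it the directions of $z_a-z_b$ are smooth, and so are those of $\bar z_a-z_b$ for points on the same side of a wall.

On a face of codimension one, a single cluster of points collapses. A \emph{bulk face} has a cluster of at least two bulk points. Its fiber is their configuration space in a tangent space of $M$, modulo translations and scaling. A \emph{wall face} has a cluster, possibly one bulk point, collapsing on a wall. Its fiber is defined in the same way, using only translations along the wall.

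\subsection{The propagator}
Let $\mu$ be the Mathai--Quillen Thom form \cite{MQ} of an oriented Euclidean vector bundle with metric connection $\nabla$. It is closed, has Gaussian decay and fiber integral $1$, and is multiplicative under orthogonal sums. Its restriction to the zero section is the Euler form $e$, which is zero in odd rank. In ranks one and two,
\begin{equation}\label{e:mu}
\mu_1=\pi^{-1/2}\exp(-t^2)\,\dd t,\qquad
\mu_2=\exp(-|u|^2)\Big(e+\frac{\mathrm i}{2\pi}\nabla u\,\nabla\bar u\Big).
\end{equation}
For $TM$ with the Levi-Civita connection, the standard global angular form is
\begin{equation}\label{e:theta}
\vartheta(z)=\int_{\lambda>0}\mu(\lambda z).
\end{equation}
It has integral $1$ over the spheres and satisfies $\dd\vartheta=-e(M)$ and $\vartheta(-z)=(-1)^d\vartheta(z)$. It is odd under reflection in a wall.

\begin{Def}
A \emph{gauge} on $M$ consists of the following data. There are closed forms $\chi_\alpha$ and $\chi^\alpha$, vanishing on $\de_1M$ and $\de_2M$ respectively, which represent dual bases of $H^\bullet(M,\de_1M)$ and $H^\bullet(M,\de_2M)$. There is a smooth $n$-form $\eta(z,w)$ on the compactified configuration space of two points, such that:
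\begin{enumerate}[(i)]
\item $\dd\eta=\kappa:=\sum_\alpha\pm\chi_\alpha(z)\chi^\alpha(w)$, with the signs of \cite[\S3.3.2]{CMR}, and $\eta$ vanishes for $z\in\de_1M$ and for $w\in\de_2M$;
\item on the bulk face, $\eta=\vartheta(z-w)+\rho$ for some $\rho\in\Omega^n(M)$;
\item where both points collapse on $\de_1M$ we have $\eta=\vartheta(z-w)-\vartheta(\bar z-w)$, and on $\de_2M$ we have $\eta=\vartheta(z-w)-\vartheta(z-\bar w)$.
\end{enumerate}
\end{Def}

The image-charge construction of \cite[Appendix B]{CMR} produces gauges, if the angular form on the double of $M$ is taken to be $\vartheta$ plus a basic form, as in \cite{BC}. The regular parts of a charge and of its image cancel at the boundary, which gives (iii).

For the outward normal $\nu$, multiplicativity of $\mu$ gives $\vartheta(\pm\nu)=\pm\frac12e(\de M)$. Differentiating (ii), and comparing (ii) with (iii) at the corner, we get
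\begin{equation}\label{e:rho}
\dd\rho=\kappa|_{\mathrm{diag}}+e(M),\qquad
\rho|_{\de_1M}=-\tfrac12e(\de_1M),\qquad \rho|_{\de_2M}=\tfrac12e(\de_2M).
\end{equation}

\subsection{The state}
The residual fields are $\sfa^i=\sum a^{i\alpha}\chi_\alpha$ and $\sfb_i=\sum b_{i\alpha}\chi^\alpha$. Their coefficients are coordinates on a BV manifold $\calV_M$. Put $L=\{x=0\}$ on $\de_1M$ and $L=\{p=0\}$ on $\de_2M$.

A \emph{boundary coupling} $f$ is a form on $\de M$ of total degree $n$, with values in functions of $p$ on $\de_1M$ and in functions of $x$ on $\de_2M$. Its linear Taylor coefficients are the boundary fields $\mathbb A$ and $\mathbb B$. Its higher coefficients are, up to normalization, the composite fields of \cite[\S4.1.1]{CMR}. We regard states as formal power series in $f$ and in the residual fields.

The free expectation $\langle\,\cdot\,\rangle_0$ of a product of integrated vertices at points $z_a$ is defined as follows. Apply
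\[
\exp\Big(\hbar\sum_{a\neq b}\eta(z_a,z_b)D_{ab}+\hbar\sum_a\rho(z_a)D_{aa}\Big),
\]
put $x=\sfa$ and $p=\sfb$ at each vertex, and integrate over the compactified configuration space. The state is
\[
\psi_M=\vev{\exp\frac1\hbar\Big(\int_M\Theta+\int_{\de M}f\Big)}_0 ,
\]
and $\langle O\rangle$ denotes the same expression with $O$ inserted. This is the full state of \cite{CMR}, with the form $\rho$ assigned to short loops. These drop out in the unimodular case.

By the chain rule, inserting $\sum_{a,b}\kappa(z_a,z_b)D_{ab}$ amounts to applying the BV Laplacian $\Delta=\sum\pm\de^2/\de a^{i\alpha}\de b_{i\alpha}$. This fixes our signs for $\Delta$.

\subsection{The boundary operator}\label{ss:op}
The function $\Theta^f=\exp(\{f,\cdot\})\Theta$ is $\Theta(x\pm\de f/\de p,\,p)$ on $\de_1M$ and $\Theta(x,\,p\pm\de f/\de x)$ on $\de_2M$. By \eqref{e:rho}, formula \eqref{e:Q} reads
\[
Q(f)=\dd f+(\Theta^f+\hbar\rho\dv\Theta^f)|_L .
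\]
Let $\sfQ$ be the odd derivation of functionals of $f$ defined by $\sfQ f=Q(f)$, and let $\Omega=\hbar\sfQ$. Then
\begin{equation}\label{e:Omegapsi}
\Omega\psi_M=(-1)^n\vev{\int_{\de M}Q(f)} .
\end{equation}
The terms $\dd f+\Theta^f|_L$ are the canonical quantization of the boundary action in the sense of \cite[\S4.2]{CMR}. There the full operator is defined by summing over all wall faces, and Lemma~\ref{l:stokes} will show that this sum is our $\Omega$.

\begin{Def}
Two states are \emph{equivalent} if they are the end values of a solution $\Psi=\exp\big((S_s+\dd s\,\zeta_s)/\hbar\big)$, on an interval with coordinate $s$, of
\begin{equation}\label{e:equiv}
(\hbar^2\Delta+\Omega)\Psi=\hbar\,\dd_s\Psi ,
\end{equation}
where $S_s$ and $\zeta_s$ contain no negative powers of $\hbar$.
\end{Def}

This is a canonical BV transformation as in \cite[\S2.2.4]{CMR}. Integrating over $s$ shows that equivalent states differ by a coboundary.

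\section{The modified QME}\label{s:mqme}

In this section and the next, $d\ge3$. Statements (1) and (3) of the theorem follow from the next three lemmata.

\begin{Lem}\label{l:faces}
Let $\Gamma$ be a graph without short loops on the points of a cluster.
\begin{enumerate}[(a)]
\item On a bulk face, let each edge carry the form $\vartheta(z_a-z_b)$. The fiber integral of the product of these forms vanishes unless $\Gamma$ is a single edge.
\item On a wall face, suppose that no edge joins two wall points, and let each edge carry a linear combination of $\vartheta(z_a-z_b)$ and $\vartheta(\bar z_a-z_b)$. The fiber integral vanishes unless $\Gamma$ is connected and has exactly one bulk vertex.
\end{enumerate}
\end{Lem}

\begin{proof}
If there are no edges, the integrand is a function. The fiber has positive dimension, except for a single bulk point at a wall. So assume that the edge set $E$ is not empty.

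By linearity, each edge $\epsilon$ carries one form $\vartheta(\zeta_\epsilon)$. By \eqref{e:theta}, up to sign we must integrate
\[
\prod_{\epsilon\in E}\mu(\lambda_\epsilon\zeta_\epsilon)
\]
over the configuration and over $\lambda\in\R_+^E$, modulo translations and the scaling $(\lambda,z)\mapsto(\lambda/r,rz)$. In the variables $\lambda_\epsilon|\zeta_\epsilon|$, the integrand is smooth on the product of $[0,\infty)^E$ with the compact fiber, and it has Gaussian decay. Hence the integral converges absolutely. We may use any slice for the scaling and any order of integration.

(a) Use the slice $\sum\lambda_\epsilon=1$ and integrate over the positions first. By Proposition~\ref{p:gauss} for $X=M$, the result vanishes for disconnected $\Gamma$ and never contains a differential $\dd\lambda_\epsilon$. The remaining integral is over a simplex of dimension $|E|-1$, so $|E|=1$.

(b) Write $z_a=(t_a,u_a)$ and $\zeta_\epsilon=(t_\epsilon,u_\epsilon)$, with $t$ the normal coordinate. For a direct term and for an image term alike, $u_\epsilon=u_a-u_b$. The metric is a product, so
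\[
\mu(\lambda_\epsilon\zeta_\epsilon)=\mu_1(\lambda_\epsilon t_\epsilon)\,\mu_n(\lambda_\epsilon u_\epsilon).
\]
Let $N\ge1$ be the number of bulk vertices. Use the slice $|t_a|=1$ for one of them, and integrate over $u$ first. Since $n\geq2$, Proposition~\ref{p:gauss} applies to the wall. The result is zero for disconnected $\Gamma$, and is otherwise a form pulled back from the wall. What remains is the form $\prod\mu_1(\lambda_\epsilon t_\epsilon)$, of degree $|E|$, on a space of dimension $|E|+N-1$. Hence $N=1$.
\end{proof}

For later use we let $\Theta$ and $f$ depend on a parameter $s$ and on $\dd s$. The differential in $\An$ and $Q$ then includes $\dd_s$.

\begin{Lem}\label{l:stokes}
For all $\Theta$ and $f$,
\[
\hbar\,\dd_s\psi_M=\hbar^2\Delta\psi_M+(-1)^n\vev{\int_{\de M}Q(f)}+(-1)^d\vev{\int_M\An(\Theta)} .
\]
\end{Lem}

\begin{proof}
Apply \eqref{e:stokes} to each term of $\psi_M$, and multiply by $\hbar$.

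\emph{The differential of the integrand.} Acting on the vertices, $\dd$ gives
\[
(-1)^d\vev{\int_M\dd\Theta}+(-1)^n\vev{\int_{\de M}\dd f}.
\]
Acting on $\eta$ and $\rho$ it gives, by \eqref{e:rho},
\[
\hbar^2\Delta\psi_M+(-1)^d\vev{\int_M\hbar\,e(M)\dv\Theta}.
\]

On a face, the residual fields and the edges leaving the cluster depend only on the point of collapse. By the Leibniz rule the cluster therefore acts as one vertex, and the sum over the other vertices restores the exponential. It remains to compute this vertex.

\emph{Bulk faces.} Inside the cluster the exponent of the contraction operator is
\[
\hbar\sum_{a\ne b}\vartheta(z_a-z_b)D_{ab}+\hbar\rho\sum_{a,b}D_{ab}.
\]
The second sum is the short loop of the collapsed vertex. By Lemma~\ref{l:faces}(a), the first contributes only through two vertices joined by one edge. The face is the negatively oriented sphere around one of the two points, on which $\int\vartheta=1$. With the signs from \eqref{e:stokes} the contribution is
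\[
\vev{\int_MD_{12}(\Theta\otimes\Theta)}=\vev{\int_M\tfrac12\{\Theta,\Theta\}} .
\]
This completes the term with $\An(\Theta)$.

\emph{Wall faces.} There are no edges between the wall points of a cluster, since $f$ depends only on $x$ or only on $p$. By Lemma~\ref{l:faces}(b) there is one bulk vertex $z$, and \eqref{e:stokes} gives the factor $(-1)^n\int_{\de M}$. The short loops at $z$ give $(1+\hbar\rho\dv)\Theta$, since $\rho^2=0$ on $\de M$. The boundary conditions restrict the collapsed vertex to $L$.

With $z$ fixed, the wall points $w$ are integrated independently. An edge to $w$ carries $2\vartheta(w-z)D_{wz}$ on $\de_2M$, and $(-1)^d\,2\vartheta(w-z)D_{zw}$ on $\de_1M$. Apply Proposition~\ref{p:gauss} to two vertices joined by $k$ edges, and use $\int_0^\infty2\mu_1=1$. This gives
\[
\int_w\big(2\vartheta(w-z)\big)^k=e(\de M)^{k-1},
\]
which vanishes for $k\ge3$ by degree. So the collapsed vertex is
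\begin{equation}\label{e:vertex}
\exp\Big(\{f,\cdot\}+\tfrac\hbar2\,e(\de M)\,D^2(f\otimes\cdot)\Big)(1+\hbar\rho\dv)\,\Theta\,\Big|_L ,
\end{equation}
where $D=D_{21}$ on $\de_1M$ and $D=D_{12}$ on $\de_2M$.

For even $d$ we have $e(\de M)=0$, and \eqref{e:vertex} is $\Theta^f|_L$. For odd $d$ the commutator $[\dv,\{f,\cdot\}]$ is $-D^2(f\otimes\cdot)$ on $\de_1M$ and $+D^2(f\otimes\cdot)$ on $\de_2M$, and it commutes with $\{f,\cdot\}$. By \eqref{e:rho}, the second term of the exponent is thus $\hbar\rho\,[\dv,\{f,\cdot\}]$ in both cases. Hence \eqref{e:vertex} equals $(\Theta^f+\hbar\rho\dv\Theta^f)|_L$, as required.
\end{proof}

\begin{Lem}
If $\An(\Theta)=0$, then $\Omega^2=0$.
\end{Lem}

\begin{proof}
The part without $\rho$ is Voronov's derived bracket construction \cite{V}. We check both parts together. Expand $G=\Theta^f=G_0+G_1+\cdots$ by degree in the coordinates that vanish on $L$, and put $K=\dv G_1$. The derivation $\delta=\sfQ-\dd$ satisfies
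\[
\delta f=G_0+\hbar\rho K,\qquad \delta\Theta=-\dd\Theta=\tfrac12(-1)^d\{\Theta,\Theta\},
\]
because $e(M)$ restricts to zero on $\de M$. As $\sfQ$ anticommutes with $\dd$, it suffices to show that $\delta^2f=0$. Boundary couplings Poisson commute with each other, so
\[
\delta G=(-1)^n\{G_0+\hbar\rho K-\tfrac12G,\,G\}.
\]
The bracket $\{G_0-\frac12G,G\}$ has no part of degree zero, and its part of degree one is $-\frac12\{G_1,G_1\}$. This proves the claim for even $d$, where $\rho=0$ on $\de M$. For odd $d$ it gives
\[
\delta^2f=\hbar\rho\,\big(\{K,G_1\}-\tfrac12\dv\{G_1,G_1\}\big).
\]
Finally,
\[
\dv\{G_1,G_1\}-2\{K,G_1\}=(D_{12}^2-D_{21}^2)(G_1\otimes G_1)=0,
\]
since $G_1$ is linear in $x$ or linear in $p$.
\end{proof}

\begin{Rem}
The Euler term can act on composite fields even when $\dv\Theta=0$. It then comes from a double edge between a bulk vertex and a boundary vertex. Such edges were discarded in \cite[\S4.2]{CMR}, which is justified when $e(\de M)=0$.
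\end{Rem}

\section{Gluing}\label{s:gluing}

\subsection{The pairing of states}
Let $M=M_1\cup_\Sigma M_2$, with $\Sigma\subset\de_1M_1$ and $\Sigma\subset\de_2M_2$. Orient $\Sigma$ as a boundary of $M_2$. Let $j=\sum_i(-1)^{n|p_i|}x^ip_i$, so that
\[
\{j,p_i\}=p_i,\qquad\{j,x^i\}=-x^i .
\]
The pairing $*_\Sigma$ of \cite{CMR} is a Gaussian integral over $\mathbb A$ and $\mathbb B$ on $\Sigma$, with the composite fields on $\Sigma$ set to zero. It joins the univalent boundary vertices of the two sides in pairs. So $\psi_{M_1}*_\Sigma\psi_{M_2}$ is given by the Feynman rules of $M_1\sqcup M_2$ together with bivalent vertices $\frac1\hbar\int_\Sigma j$. Such a vertex has its $x$-leg in $M_2$ and its $p$-leg in $M_1$. No edge joins two of them.

We recall the following from \cite[\S3.6 and Appendix D]{CMR}. There is a splitting of BV manifolds $\calV_{M_1}\times\calV_{M_2}=\calV^\times\times\calV_M$. The function $q^\times=\int_\Sigma j(\sfa_2,\sfb_1)$ depends only on $\calV^\times$. It pairs nondegenerately the coordinates $a_2^\times$ and $b_1^\times$ of a Lagrangian subspace $\calL^\times\subset\calV^\times$, and $P_*$ is the normalized Gaussian integral over $\calL^\times$.

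The expectation value of $x$ in the free glued theory is $\sfa_2$ on $M_2$ and $\sfa_1\pm\int_\Sigma\eta_1\sfa_2$ on $M_1$. On $\calL^\times\times\calV_M$, at $a_2^\times=0$, this form is closed and its two pullbacks to $\Sigma$ agree. It represents the class in $H^\bullet(M,\de_1M)$ given by the factor $\calV_M$.

\begin{Thm}\label{t:gluing}
Let $\An(\Theta)=0$, and choose any gauges on $M_1$, $M_2$ and $M$. Then $P_*(\psi_{M_1}*_\Sigma\psi_{M_2})$ is equivalent to $\psi_M$.
\end{Thm}

The case $M_2=\Sigma=\varnothing$ is the independence of the gauge, so this gives both (4) and (5).

\subsection{Rotating one gauge into the other}
We add a free copy of the fields, as in the doubling trick of \cite[\S4.3]{CMR}. We give the two copies different gauges and rotate the interaction from one copy to the other. In this way no singular propagator has to be deformed.

\begin{proof}[Proof of Theorem~\ref{t:gluing}]
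\emph{Step 1: the doubled theory.} Take two copies $\hat y=(\hat x,\hat p)$ and $\check y=(\check x,\check p)$ of the target coordinates. The first propagates with the gauge of $M$. The second propagates with the gauges of $M_1$ and $M_2$, and is coupled across $\Sigma$ by $j$. For $0\le s\le\pi/2$ put
\[
y=\cos s\;\hat y+\sin s\;\check y,\qquad y'=-\sin s\;\hat y+\cos s\;\check y .
\]
The bracket and $\dv$ are invariant under this rotation. Let $J$ be its quadratic Hamiltonian, normalized so that $\dd_s+(-1)^d\{\dd s\,J,\cdot\}$ annihilates $y$ and $y'$. It is bilinear in the $x$'s and the $p$'s, and $\dv J=0$. Put
\[
\tilde\Theta=\Theta(y)+\sum_i\sfc_i\,x'^{\,i}+\dd s\,J,\qquad \tilde f=f(y).
\]
Here $\sfc_i=\sum c_{i\alpha}\chi^\alpha$ has total degree $d-|x^i|$, the $\chi^\alpha$ are those of $M$, and the $c_{i\alpha}$ are parameters of weight $1$. They will absorb the residual fields of the free copy.

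Let $\tilde\psi$ be the resulting state. The new vertices have weight $2$. But $J$ occurs at most once, $\sfc\,x'$ is univalent, and two vertices $j$ are never adjacent. So the sum over connected graphs is still finite in each weight.

Since $y$ and $y'$ Poisson commute and $\sfc$ is closed, we have $\An(\tilde\Theta)=\An(\Theta)(y)=0$. Now consider $Q(\tilde f)$ on $\de M$. The term $\sfc\,x'$ does not contribute, because it commutes with $\tilde f$, because $x'=0$ on $L$ over $\de_1M$, and because $\sfc=0$ on $\de_2M$. The term $\dd s\,J$ contributes nothing to the Euler term. To the rest it contributes
\[
\{\tilde f,\dd s\,J\}=(-1)^d\{\dd s\,J,\tilde f\}=-\dd_s\tilde f .
\]
Hence $Q(\tilde f)$ is the original $Q(f)$, evaluated at $y$.

\emph{Step 2: the faces on $\Sigma$ cancel.} We repeat the proof of Lemma~\ref{l:stokes}. Both copies have the same singular part $\vartheta$ in the bulk, and the same local form on $\de M$. So the only new terms come from clusters collapsing on $\Sigma$.

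In such a cluster the propagator of $\hat y$ is $\vartheta+\hat\rho$. As in the bulk, $\hat\rho$ becomes the short loop of the collapsed vertex. All other edges are of the kind allowed in Lemma~\ref{l:faces}(b). So the cluster has exactly one bulk vertex, which approaches from $M_1$ or from $M_2$. A vertex $j$ has only one leg on that side, so there are no double edges.

If the bulk vertex approaches from $M_2$, the vertices $j$ replace each of its legs $\check p$ by a leg $\check p$ in $M_1$, because $\{j,p\}=p$. If it approaches from $M_1$, the boundary orientation is reversed and the coupling is $-j$. This replaces each leg $\check x$ by a leg $\check x$ in $M_2$, because $\{-j,x\}=x$. By \eqref{e:rho}, the short loop of $\check y$ is $\frac12e(\Sigma)$ in both cases, since the Euler form changes sign with the orientation.

The two faces thus give the same vertex, integrated over $\Sigma$ with opposite orientations, and they cancel. By Step~1 and \eqref{e:Omegapsi}, $\tilde\psi$ satisfies \eqref{e:equiv}, with $\Delta$ the Laplacian in all the residual fields.

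\emph{Step 3: removing the free copy.} The residual fields are $\hat v\in\calV_M$ and $(v^\times,\check v)\in\calV^\times\times\calV_M$. Rotate $(\hat v,\check v)$ into $(v,v')$ by the same formulae as above, and write $v'=(a',b')$. The generator of this rotation is $[\Delta,h]$ for an odd quadratic function $h$. Multiply $\tilde\psi$ by $\exp(\pm\dd s\,h/\hbar)$. With the appropriate sign, \eqref{e:equiv} then holds with $\dd_s$ taken at fixed $v$ and $v'$.

Restrict to $v^\times\in\calL^\times$ and $b'=0$. The connected graphs without $\Theta$, $f$ and $J$ are a single $j$, a single $\sfc\,x'$, and these two joined by an edge. By the facts recalled above, their sum is
\[
q^\times+\int_M\sum_i\sfc_i\,\sfa'^{\,i}+\cos s\;\ell(c,a_2^\times),
\]
with $\ell$ bilinear. This quadratic form in $(a_2^\times,b_1^\times,c,a')$ is block triangular. Its diagonal blocks are $q^\times$ and the Poincar\'e pairing. So it is nondegenerate, and its Berezinian does not depend on $s$.

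Let $\Psi$ be the normalized formal Gaussian integral of $\tilde\psi$ over these four groups of variables. It is the exponential of $\hbar^{-1}$ times a sum of connected graphs. The integral commutes with $\Omega$, with $\dd_s$ and with the Laplacian in $v$. It kills the Laplacians in $v'$ and $v^\times$, which are total derivatives. So $\Psi$ satisfies \eqref{e:equiv} on $\calV_M$.

At $s=0$ the interactions involve only $\hat y$, and $\tilde\psi$ is $\psi_M(v)$ times the Gaussian. Hence $\Psi=\psi_M$ there. At $s=\pi/2$ the interactions involve only $\check y$, and $\tilde\psi$ is $\psi_{M_1}*_\Sigma\psi_{M_2}$ times the Gaussian in $(c,a')$. Hence $\Psi=P_*(\psi_{M_1}*_\Sigma\psi_{M_2})$ there.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{AKSZ theories}
Let $\Theta_0$ be a function of degree $d$ on the target, independent of $\hbar$, with $\{\Theta_0,\Theta_0\}=0$. The counterterms below generalize those used for short loops in \cite[\S4.1]{CMR} and \cite{BCM}.

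\begin{Prop}\label{p:unimod}
Let $M$ be connected. The equation $\An(\Theta)=0$ has a solution $\Theta=\Theta_0+O(\hbar)$ if and only if $\de M\ne\varnothing$, or $\chi(M)=0$, or $\dv\Theta_0=\{\Theta_0,h\}$ for some function $h$. For odd $d$ one can take $\Theta=\Theta_0$.
\end{Prop}

\begin{proof}
For odd $d$ we have $e(M)=0$, and closed manifolds have $\chi(M)=0$. Let $d$ be even. Then $\dv^2=0$, and applying this to $\Theta_0^2$ gives $\{\Theta_0,\dv\Theta_0\}=0$.

In the first two cases $e(M)=\dd\tau$ for some form $\tau$, and $\Theta_0-\hbar\tau\dv\Theta_0$ is a solution. In the third case $\Theta_0-\hbar\,e(M)h$ is a solution, where we take $h$ without constant term. In both computations the terms of order $\hbar^2$ vanish by form degree.

Conversely, let $M$ be closed and let $\Theta_0+\hbar\Theta_1+\cdots$ be a solution. Integrating the coefficient of $\hbar$ over $M$ gives $\chi(M)\dv\Theta_0=-\{\Theta_0,\int_M\Theta_1\}$.
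\end{proof}

\subsection{Dual polarizations}
The principal part of $\Omega$ is obtained by taking $f$ linear. Then $\{f,\cdot\}$ translates $x$ by $\mathbb A$, or $p$ by $\mathbb B$. The principal part is thus the standard quantization of a boundary action, whose interaction we call the \emph{symbol}. We write $\sigma_1$ for the symbol on $\de_1M$ and $\sigma_2$ for the symbol on $\de_2M$.

The Fourier transform in the gluing pairing exchanges multiplications and derivatives, and transposition restores the standard order. So the conjecture of \cite[\S4.2]{CMR} says that $\sigma_1=\sigma_2$ on a gluing hypersurface $\Sigma$.

Let $d\ge3$ and orient $\Sigma$ as in Section~\ref{s:gluing}. Formula \eqref{e:Q} gives
\begin{equation}\label{e:symbol}
\sigma_1=\sigma_2=\Theta+\tfrac\hbar2\,e(\Sigma)\dv\Theta ,
\end{equation}
because the sign in \eqref{e:Q} and the Euler form both change from one side to the other. This proves statement (2) of the theorem.

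\subsection{Nonabelian $BF$ and split Chern--Simons theories}
For $BF$ theory $\dv\Theta=\pm\tr\ad_x$. The forms $\gamma_j$ of \cite[\S4.5]{CMR} are the weights of loops with $d-4j\ge3$ bulk vertices. They vanish identically by Lemma~\ref{l:faces}(b).

For split Chern--Simons theory $\dv\Theta$ is linear. By \eqref{e:symbol} the cubic term of the symbol, and with it the Lie algebra, receives no correction. Since $d=3$ is odd, the theorem applies to every splitting into isotropic subspaces, unimodular or not.

\subsection{The Poisson sigma model}
Let $d=2$ and $\Theta=\frac12\pi^{ij}(x)p_ip_j$. The boundary operator is again the sum over wall faces, but Lemma~\ref{l:faces}(b) no longer applies. The graph that we use is the two-loop anomaly of a point brane studied by Willwacher \cite{W}.

\begin{Prop}
On $\R^3$ let $\pi^{ij}=\varepsilon^{ijk}\de_k\phi$, with $\phi=\frac12|x|^2+(x^3)^3$. This Poisson structure has $\dv\Theta=0$, and $\sigma_1\neq\sigma_2$ at order $\hbar^2$.
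\end{Prop}

\begin{proof}
Every bivector of this form is Poisson and divergence free, so there are no short loops. A univalent boundary vertex integrates to $1$. Hence the symbols are sums over connected graphs with bulk vertices only. With
\[
\varphi(z,w)=\frac1{2\pi}\,\dd\arg\frac{z-w}{\bar z-w},
\]
the operator $D_{ab}$ is accompanied by $\varphi(z_a,z_b)$ in $\sigma_1$ and by $\varphi(z_b,z_a)$ in $\sigma_2$.

A graph with $N$ vertices needs $2N-2$ edges, so order $\hbar^2$ means three vertices and four edges. Two edges with the same source and target give $\varphi^2=0$. So the graph contains a $2$-cycle, say on the vertices $1$ and $2$. Vertex $3$ either lies on a second $2$-cycle, or is joined once to each of $1$ and $2$.

By Lemma~\ref{l:plane}, the weight vanishes for two $2$-cycles. It also vanishes when vertex $3$ carries one $x$-derivative and one $p$-derivative. If vertex $3$ carries two $p$-derivatives, the term contains an undifferentiated $\pi$ and vanishes at $x=0$.

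There remains the graph in which vertex $3$ carries two $x$-derivatives. By Lemma~\ref{l:plane} its weight is $\pm\frac1{24}$ in $\sigma_1$ and $0$ in $\sigma_2$. So at $x=0$ the coefficient of $\hbar^2$ in $\sigma_1-\sigma_2$ is a nonzero multiple of
\[
\de_a\pi^{bc}\,\de_b\pi^{ad}\,\de_c\de_d\pi^{ij}\,p_ip_j=-2\sum_c\de_c^2\pi^{ij}\,p_ip_j=-24\,p_1p_2 .\qedhere
\]
\end{proof}

\appendix

\section{Gaussian integrals over graphs}\label{a:gauss}

Let $X$ be an oriented Riemannian manifold of dimension $m\ge2$. Let $\Gamma$ be a graph without short loops, with vertex set $V$ and edge set $E$. Assign a tangent vector $u_a$ to each vertex, and put $u_\epsilon=u_a-u_b$ for an edge $\epsilon$ from $a$ to $b$. Integrating over these vectors modulo a common translation defines a form
\[
I_\Gamma=\int_u\ \prod_{\epsilon\in E}\mu(\lambda_\epsilon u_\epsilon)\qquad\text{on }\R_+^E\times X .
\]

\begin{Prop}\label{p:gauss}
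If $\Gamma$ is disconnected, then $I_\Gamma=0$. If $\Gamma$ is connected with $g$ loops, then $I_\Gamma=\pm e(X)^g$, with the plus sign for even $m$. In particular $I_\Gamma$ depends neither on $\lambda$ nor on $\dd\lambda$.
\end{Prop}

Here $e(X)^0=1$. For flat $X$ this is the theorem of \cite{BG,WW}.

\begin{proof}
If $\Gamma$ is disconnected, the integrand has no component of top degree in $\dd u$. Let $\Gamma$ be connected, and put $r=|V|-1$, so that $|E|=r+g$.

Use a frame whose connection form vanishes at the given point of $X$. Then $I_\Gamma$ is an invariant polynomial in the curvature, with coefficients that are forms in $\lambda$. It is determined by its restriction to a Cartan subalgebra of $\mathfrak{so}(m)$. There $\R^m$ splits into planes with Euler forms $e_1,\dots,e_k$, and one extra line if $m$ is odd. Since $\mu$ is multiplicative, $I_\Gamma$ is the product of the corresponding integrals of rank two and rank one, up to a sign when $m$ is odd.

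\emph{Rank two.} We claim that the integral is $e^g$. Let $A_0$ be the reduced incidence matrix, and let $\Lambda=\operatorname{diag}(\lambda_\epsilon)$. Locally in $\lambda$, choose a real orthogonal matrix $(A\ B)$ whose first $r$ columns are $A=\Lambda A_0C$, with $C(\lambda)$ invertible. Then $w=(\lambda_\epsilon u_\epsilon)$ can be written as $w=Av$ with $v\in\mathbb C^r$. By \eqref{e:mu} the integrand is
\[
\exp(-|v|^2)\prod_\epsilon\Big(e+\frac{\mathrm i}{2\pi}\dd w_\epsilon\,\dd\bar w_\epsilon\Big).
\]
The product is a polynomial in $e$ and $\sum\dd w_\epsilon\dd\bar w_\epsilon$, so it is invariant under orthogonal transformations of $\dd w$. We may therefore replace $\dd w$ by
\[
(A\ B)^T\dd w=\big(\dd v+A^T\dd A\,v,\ \ Kv\big),\qquad K=B^T\dd A .
\]
The first $r$ factors must supply all the $\dd v$ and $\dd\bar v$, and they give the standard Gaussian measure. Wick's formula, applied to the remaining $g$ factors, gives
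\[
\det\Big(e\cdot1+\frac{\mathrm i}{2\pi}KK^T\Big).
\]
The determinant arises because the components of $Kv$ are $1$-forms.

Let $U=\Lambda^{-1}\dd\Lambda$. This is a diagonal matrix of $1$-forms, so $U^2=0$. From $B^TA=0$ we get $K=B^TUA$, and hence
\[
KK^T=B^TU(1-BB^T)UB=-\theta^2,\qquad\theta=B^TUB .
\]
For any matrix of $1$-forms, graded cyclicity gives $\tr\theta^{2l}=0$ for all $l\ge1$. By Newton's identities the determinant is $e^g$, as claimed.

\emph{Conclusion.} For even $m$ we get $(e_1\cdots e_k)^g=e(X)^g$. For odd $m$ we get $\pm(e_1\cdots e_k)^gI^1_\Gamma$, where $I^1_\Gamma$ is the integral of rank one. For a tree $I^1_\Gamma=\pm1$. The substitution $u\mapsto-u$ gives $I^1_\Gamma=(-1)^gI^1_\Gamma$, so $I^1_\Gamma=0$ for odd $g$. For even $g\ge2$ the curvature factor has degree $g(m-1)\ge2m-2>m$, so it vanishes on $X$.
\end{proof}

\section{Weights in the half-plane}\label{a:plane}

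Write $\varphi_{ab}=\varphi(z_a,z_b)$. We integrate over three points in the upper half-plane, modulo real translations and scaling.

\begin{Lem}\label{l:plane}
The forms
\[
\varphi_{12}\varphi_{21}\varphi_{13}\varphi_{31},\qquad
\varphi_{12}\varphi_{21}\varphi_{13}\varphi_{32},\qquad
\varphi_{12}\varphi_{21}\varphi_{13}\varphi_{23}
\]
have integral zero. The form $\varphi_{12}\varphi_{21}\varphi_{31}\varphi_{32}$ has integral $\pm\frac1{24}$.
\end{Lem}

\begin{proof}
We integrate over $z_3$ first. The reflection $z\mapsto-\bar z$ reverses the orientation and changes the sign of $\varphi$. So the $z_3$-integral of a product of two $\varphi$'s is odd under reflection of the remaining points. For $\varphi_{13}\varphi_{31}$, with $z_1=\mathrm i$, this gives zero.

Let $F=\int_{z_3}\varphi_{13}\varphi_{32}$, and compute $\dd F$ by Stokes' theorem. The integrand vanishes on the real line and at infinity. The two circles around $z_1$ and $z_2$ give $\pm(\varphi_{12}-\varphi_{12})=0$. So $F$ is constant and odd, hence zero.

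The function $\int_{z_3}\varphi_{13}\varphi_{23}$ is invariant under $PSL_2(\R)$, because the part of $\varphi(z,w)$ along $w$ is invariant. It is antisymmetric in $z_1,z_2$, and some element of $PSL_2(\R)$ exchanges these two points. So it vanishes.

Finally let $F=\int_{z_3}\varphi_{31}\varphi_{32}$, and put $\alpha=\arg(z_1-z_2)$ and $\beta=\arg(z_1-\bar z_2)$. The integrand again vanishes on the real line and at infinity. Stokes' theorem gives
\[
\dd F=\pm(\varphi_{12}-\varphi_{21})=\pm\dd\beta/\pi ,
\]
and oddness gives $F=\pm(\frac12-\frac\beta\pi)$. We also have $\varphi_{12}\varphi_{21}=-\frac1{2\pi^2}\dd\alpha\,\dd\beta$. The configurations with $\operatorname{Re}z_1>\operatorname{Re}z_2$ form the triangle $|\alpha|<\beta<\pi/2$, and their mirror images contribute equally. The integral is therefore
\[
\pm\frac1{\pi^2}\int_0^{\pi/2}\Big(\frac12-\frac\beta\pi\Big)\,2\beta\,\dd\beta=\pm\frac1{24}.\qedhere
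\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz, O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12} (1997), 1405--1429.

\bibitem{AS} S. Axelrod, I. M. Singer, \emph{Chern--Simons perturbation theory II}, J. Diff. Geom. \textbf{39} (1994), 173--213.

\bibitem{BG} P.-H. Balduf, D. Gaiotto, \emph{Combinatorial proof of a non-renormalization theorem}, arXiv:2408.03192.

\bibitem{BH} P.-H. Balduf, S. Hu, \emph{The topological form is the Pfaffian form}, arXiv:2503.09558.

\bibitem{BCM} F. Bonechi, A. S. Cattaneo, P. Mnev, \emph{The Poisson sigma model on closed surfaces}, JHEP \textbf{01} (2012), 099.

\bibitem{BC} R. Bott, A. S. Cattaneo, \emph{Integral invariants of 3-manifolds}, J. Diff. Geom. \textbf{48} (1998), 91--133.

\bibitem{CILW} R. Campos, N. Idrissi, P. Lambrechts, T. Willwacher, \emph{Configuration spaces of manifolds with boundary}, arXiv:1802.00716.

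\bibitem{CMR} A. S. Cattaneo, P. Mnev, N. Reshetikhin, \emph{Perturbative quantum gauge theories on manifolds with boundary}, Commun. Math. Phys. \textbf{357} (2018), 631--730; arXiv:1507.01221.

\bibitem{CMW} A. S. Cattaneo, N. Moshayedi, K. Wernli, \emph{Globalization for perturbative quantization of nonlinear split AKSZ sigma models on manifolds with boundary}, arXiv:1807.11782.

\bibitem{GKW} D. Gaiotto, J. Kulp, J. Wu, \emph{Higher operations in perturbation theory}, arXiv:2403.13049.

\bibitem{KW} A. Khoroshkin, T. Willwacher, \emph{Real models for the framed little $n$-disks operads}, arXiv:1705.08108.

\bibitem{K} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{V} Th. Voronov, \emph{Higher derived brackets and homotopy algebras}, J. Pure Appl. Algebra \textbf{202} (2005), 133--153.

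\bibitem{WW} M. Wang, B. R. Williams, \emph{On the renormalization and quantization of topological-holomorphic field theories}, arXiv:2407.08667.

\bibitem{W} T. Willwacher, \emph{A counterexample to the quantizability of modules}, arXiv:0706.0970.

\end{thebibliography}

\end{document}
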